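\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\lightparagraph}[1]{\smallskip\noindent\textit{#1 }}
\newcommand{\optproblem}[2]{\medskip\noindent\fbox{\parbox{0.96\textwidth}{\textsc{#1.} #2}}\medskip}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\prog}{\mathcal{P}}

\begin{document}

\title{Temporal Walks under Waiting-Time Constraints\\ with Piecewise Linear Travel Times are NEXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

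\begin{abstract}
In a time-dependent network, the time needed to traverse an edge depends on the moment at which one enters it, and this dependence is usually taken to be piecewise linear. An earliest-arrival route is easy to find when waiting at nodes is free. When waiting is bounded or forbidden, the problem is known to be NP-hard, a result that goes back to Orda and Rom. In contrast, it can be solved in linear time when each edge can only be entered at instants listed in a suitably sorted input.

We determine the exact complexity of this problem. Our main result is that deciding whether a destination can be reached by a deadline without waiting is NEXP-complete. This gives an unconditional lower bound: for some $c>0$, no algorithm, even a nondeterministic one, solves instances of $S$ bits in time $2^{cS}$. The bound is tight for nondeterministic algorithms up to the value of $c$. It holds on one fixed graph whose travel times are continuous and have at most five linear pieces. If the waiting time at each node may range over a window of positive length, we show that the problem is PSPACE-complete, again already on a fixed graph. With piecewise constant travel times it is NP-complete.
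\end{abstract}

\section{Introduction}\label{sec:intro}

Finding an earliest-arrival route in a network that changes with time is one of the oldest variants of the shortest path problem~\cite{CookeH1966}. Three models are in common use. In the \emph{point model}, an edge can be entered only at listed instants, as in a timetable. In the \emph{interval model}, it can be entered at any moment of a time interval, and its travel time is constant on that interval. In the \emph{piecewise linear model}, which is the standard one for road traffic, the travel time is a linear function of the departure time on each interval. Each model contains the previous one.

If the traveller may wait anywhere for as long as needed, then reaching a node earlier never hurts, and Dijkstra's algorithm applies in all three models. Many applications restrict waiting, however. A vehicle may have nowhere to park, a packet cannot stay in a buffer for ever, and an infected person is contagious only for a while. The traveller may then have to let time pass by going round cycles, so one has to consider walks and not only paths. In the point model these restrictions turn out to cost nothing asymptotically: Brunelli and Viennot~\cite{BrunelliV2022} compute optimal walks for all classical criteria in linear time. This raises the question of what waiting-time constraints cost once time is continuous. We answer it for the two other models.

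\smallskip
\textbf{Related work.}
In the point model with $M$ temporal edges, Bentert et al.~\cite{BentertHNN2020} gave an $O(M\log M)$-time algorithm for optimal walks under minimum and maximum waiting times. The linear bound of~\cite{BrunelliV2022} holds for a suitably sorted input without cycles of zero duration. If one asks for a path instead of a walk, the problem is NP-hard~\cite{CasteigtsHMZ2021}. The classical algorithms for the interval model~\cite{BuiXuanFJ2003} assume unrestricted waiting.

Waiting constraints in continuous time were studied by Orda and Rom~\cite{OrdaR1990}, who gave an efficient algorithm for unrestricted waiting and showed that the forbidden-waiting case behaves quite differently. They also obtained its NP-hardness. Zeitz~\cite{Zeitz2023} gave a simple proof of that result, and showed that the problem is strongly NP-hard for piecewise linear travel times with integer breakpoints. He et al.~\cite{HeBNS2021} separate polynomial from NP-hard cases when waiting is penalized or its total is limited. Because of this hardness, much of the literature assumes the FIFO property, that leaving later never means arriving earlier~\cite{Dean2004,FoschiniHS2014}. To our knowledge, strong NP-hardness was the best lower bound for the general problem, and no matching upper bound was known.

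A walk applies a sequence of affine maps to the current time, so the problem is also related to machines with one register. Reachability is PSPACE-complete for an integer register with affine updates~\cite{JaaxK2020}. So is rational subset membership in the Baumslag--Solitar groups, where the digits of a rational number serve as a tape~\cite{CadilhacCZ2020}. With no bound on the number of steps, products of $2\times2$ matrices were recently shown to have an undecidable mortality problem~\cite{QuartzSDL2026}. Time-bounded reachability is NEXP-complete for hybrid automata with non-negative rates and many variables~\cite{BrihayeDGORW2013}. These results do not apply directly to temporal walks, whose only register is the time itself. It has to increase at every step, so a walk passes each breakpoint of the input only once.

\smallskip
\textbf{Contribution.}
We prove that the earliest arrival problem with forbidden waiting and piecewise linear travel times is NEXP-complete (Theorem~\ref{th:nexp}). It therefore has no polynomial-time algorithm and is not in NP, and neither statement rests on a conjecture. More precisely, its nondeterministic time complexity is $2^{\Theta(S)}$ for inputs of $S$ bits. The hard instances have continuous travel times, as in~\cite{Zeitz2023}, and they all share the same graph. Restricting the structure of the graph by bounding a parameter such as its treewidth, or even its size, thus does not help in general. Minimizing the overall waiting time is NEXP-complete too, even without waiting-time constraints (Corollary~\ref{cor:criteria}).

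Next, we consider the case where each node has some \emph{slack}, that is, where its maximum waiting time exceeds its minimum waiting time. This includes restless walks, which wait at most $\Delta>0$ at each node. The problem is then PSPACE-complete (Theorem~\ref{th:pspace}). The upper bound is not a matter of guessing the walk step by step, since the times along a walk can have exponentially many bits. We also show that the problem is in NP when travel times are piecewise constant. Table~\ref{tab:compl} summarizes the results.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Model & Waiting & Complexity & Reference\\
\midrule
Point (sorted input) & any constraints & linear time & \cite{BrunelliV2022}\\
Piecewise linear & unrestricted & polynomial time & \cite{OrdaR1990}\\
Piecewise linear & forbidden & strongly NP-hard & \cite{Zeitz2023}\\
\midrule
\multicolumn{4}{c}{This paper}\\
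\midrule
Interval & any constraints & NP-complete & Proposition~\ref{prop:np}\\
Piecewise linear & positive slack at each node & PSPACE-complete & Theorem~\ref{th:pspace}\\
Piecewise linear & forbidden, or any constraints & NEXP-complete & Theorem~\ref{th:nexp}\\
\bottomrule
\end{tabular}
\caption{Complexity of deciding whether a destination can be reached by a deadline, with positive travel times and numbers written in binary. The last two lower bounds hold on a fixed graph.}
\label{tab:compl}
\end{table}

Our lower bounds use walks with exponentially many edges, and slack that is zero or exponentially small compared with the deadline. Both features are needed. The problem is in NP if walks are polynomially short, and it is solvable in polynomial time if moreover the slack is at least an inverse polynomial fraction of the deadline. We leave one case unsettled. If waiting is forbidden and the arrival time increases with the departure time on every piece, we only show that the problem is PSPACE-hard and in NEXP.

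Our main new technique makes a single test of the arrival time replace exponentially many tests along the walk. We give the edges slopes extremely close to $1$. The arrival time then has an expansion in a small parameter, and we arrange that one coefficient is a sum of squares of counter values, one for each zero test of a simulated program. This yields PSPACE-hardness. To reach NEXP, we use such a verified program to move a head back and forth along an exponentially long tape. As in~\cite{CadilhacCZ2020}, the tape is stored in the exact value of a rational number. Each step of the walk also adds a travel time that is far larger than the contents of the tape. One non-FIFO edge lets a second copy of the program cancel all these travel times exactly.

Section~\ref{sec:def} defines the problem, and Section~\ref{sec:warm} treats the interval model as a warm-up. Section~\ref{sec:programs} shows how to check counter programs. The main theorem is proved in Section~\ref{sec:nexp} and applied to other criteria in Section~\ref{sec:criteria}. Section~\ref{sec:slack} deals with positive slack.

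\section{Preliminary definitions}\label{sec:def}

We extend the notation of~\cite{BrunelliV2022} to continuous time. A \emph{temporal graph} $G=(V,E,\alpha,\beta)$ has a set $V$ of nodes and a finite set $E$ of temporal edges. Each node $v$ has a minimum waiting time $\alpha_v\in\mathbb{Q}_{\ge0}$ and a maximum waiting time $\beta_v\in\mathbb{Q}\cup\{+\infty\}$, with $\alpha_v\le\beta_v$. The \emph{slack} of $v$ is $\beta_v-\alpha_v$. Waiting is \emph{forbidden} if $\alpha=\beta=0$, and \emph{unrestricted} if $\alpha=0$ and $\beta=+\infty$.

A \emph{temporal edge} $e=(u,v,I,F)$ has a tail $u$, a head $v$, a bounded closed interval $I\subseteq\mathbb{R}_{\ge0}$ with rational endpoints, and an affine \emph{arrival function} $F$ with rational coefficients. One may enter $e$ at any time $\tau\in I$, and one then reaches $v$ at time $F(\tau)$. We require the \emph{travel time} $F(\tau)-\tau$ to be positive on $I$. The point model is the case where every $I$ is a single point. The interval model is the case where every $F$ has slope $1$.

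An \emph{$st$-walk} is a sequence of temporal edges $e_i=(u_i,u_{i+1},I_i,F_i)$ with departure times $\tau_i\in I_i$, for $1\le i\le k$, such that $u_1=s$, $u_{k+1}=t$ and
\[
\alpha_{u_i}\le \tau_i-\theta_{i-1}\le\beta_{u_i}\qquad\text{for }1\le i\le k,
\]
where $\theta_0=0$ and $\theta_i=F_i(\tau_i)$. The traveller is thus at $s$ at time $0$. The \emph{arrival time} of the walk is $\theta_k$, and its \emph{overall waiting time} is $\sum_i(\tau_i-\theta_{i-1})$.

\optproblem{Deadline Walk Problem}{Given a temporal graph $G$, two nodes $s$ and $t$, and a rational deadline $D>0$, decide whether some $st$-walk has arrival time at most $D$.}

Numbers are written in binary, and $S$ denotes the number of bits of the instance. Let $\lambda$ be the smallest travel time. It is attained at an endpoint of some interval, so both $D$ and $1/\lambda$ are at most $2^{O(S)}$. A walk that meets the deadline has at most $D/\lambda=2^{O(S)}$ edges.

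Our lower bounds hold for a more restricted kind of input. A \emph{link} from $u$ to $v$ is given by a continuous piecewise linear arrival function on the whole of $[0,D]$. It stands for one temporal edge per linear piece. An instance is \emph{continuous} if it consists of links.

Multiplying all times by a positive rational changes neither the slopes nor the answer, so all breakpoints can be given integer coordinates. When waiting is forbidden, loops and parallel links can be removed by splitting each link into three, the last two having constant travel time $\lambda/3$.

\section{Warming up: constant travel times}\label{sec:warm}

We start with an upper bound that is valid in all three models.

\begin{proposition}\label{prop:upper}
The Deadline Walk Problem can be solved in nondeterministic time polynomial in $S$ and $D/\lambda$, and hence in nondeterministic time $2^{O(S)}$.
\end{proposition}

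\begin{proof}
Guess a sequence of at most $D/\lambda$ temporal edges leading from $s$ to $t$. The conditions on the departure times form a system of linear inequalities, whose feasibility can be decided in time polynomial in its size.
\end{proof}

One might hope to compress long walks by recording only how often each edge is used. This works when travel times are constant.

\begin{proposition}\label{prop:np}
In the interval model, the Deadline Walk Problem is NP-complete.
\end{proposition}

\begin{proof}
Hardness follows from the usual reduction from Subset Sum. Given positive integers $x_1,\dots,x_n$ and a target $x$, take a chain of $n$ pairs of parallel edges with travel times $1$ and $1+x_i$, all available on $[0,n+x]$. Append an edge with travel time $1$ that is available only at time $n+x$. Forbid waiting and let $D=n+x+1$.

For membership, cut the time axis at the endpoints of all availability intervals. Call each resulting point or open interval an \emph{epoch}. Departure times increase along a walk, so the walk splits into $O(|E|)$ segments, each having all its departures in one epoch. An edge that is used in an epoch is available on the closure of that epoch.

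For each segment, guess its epoch, its first node, its last edge, and the number $m_e\le D/\lambda$ of times each edge $e$ is used before that last edge. Check that these edges are available in the epoch. Check also, by Euler's degree and connectivity conditions, that they can be ordered to lead from the first node to the tail of the last edge. Write $\lambda_e$ for the travel time of $e$ and $v_e$ for its head. The first and last departure times $\tau,\tau'$ of the segment can be joined by admissible waiting times exactly when
\[
\sum_{e:\,m_e>0} m_e(\lambda_e+\alpha_{v_e})\ \le\ \tau'-\tau\ \le\ \sum_{e:\,m_e>0} m_e(\lambda_e+\beta_{v_e}).
\]
All other departures of the segment then lie between $\tau$ and $\tau'$. We add the conditions that $\tau$ and $\tau'$ lie in the closure of the epoch, the waiting constraint before each segment, and the deadline. This gives a linear system of polynomial size.
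\end{proof}

The proof relies on the fact that translations commute. With other slopes the order of the edges matters, and the next section shows how much the arrival time can tell about this order.

\section{Checking counter programs with travel times}\label{sec:programs}

\subsection{Counter programs}

We use three integer counters, which start at zero and may become negative. An \emph{instruction} is either an update $\add(n_1,n_2,n_3)$, which adds the integer $n_j$ to counter $j$, or a test $\zero(j)$, which changes nothing. A sequence of instructions is \emph{valid} if counter $j$ equals zero at every occurrence of $\zero(j)$, for each $j$.

A \emph{counter program} is a finite automaton whose arcs are labelled by instructions. It has one initial state, which no arc enters, and one final state. A \emph{run} is the sequence of instructions along a path from the initial state to the final state. Nothing in this definition forces a run to be valid.

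\subsection{The value of a run}

Let $\Lambda$ be a large integer, and set
\[
z=\Lambda^{-8},\qquad (p_1,p_2,p_3)=(10,11,13).
\]
To each instruction $\iota$ whose entries have absolute value at most $\Lambda$, we associate the map $f_\iota(x)=d_\iota+\mu_\iota x$ defined by
\[
\begin{array}{lll}
d_\iota=1, & \displaystyle\mu_\iota=\prod_{j=1}^3\frac{1+n_jz^{p_j}}{1-n_jz^{p_j}} &\quad\text{for }\iota=\add(n_1,n_2,n_3),\\[3ex]
d_\iota=1+z^{27-2p_j}, & \mu_\iota=1 &\quad\text{for }\iota=\zero(j).
\end{array}
\]
Opposite updates have exactly inverse slopes. The \emph{value} of a sequence $w=\iota_1\cdots\iota_k$ is
\begin{equation}\label{eq:value}
X(w)=f_{\iota_1}\circ\cdots\circ f_{\iota_k}(0)=\sum_{i=1}^k d_{\iota_i}M_i,\qquad\text{where } M_i=\mu_{\iota_1}\cdots\mu_{\iota_{i-1}}.
\end{equation}
Let $\|x\|$ denote the distance from $x$ to the nearest integer multiple of $z^{26}$. Every integer is such a multiple.

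\begin{lemma}\label{lem:value}
There is a constant $\Lambda_0$ such that the following holds for all $\Lambda\ge\Lambda_0$. Let $w=\iota_1\cdots\iota_k$ be a sequence of $k\le\Lambda$ instructions whose entries have absolute value at most $\Lambda$.
\begin{itemize}
\item[(a)] We have $1/2\le M_i\le2$ for $1\le i\le k+1$.
\item[(b)] For each such instruction $\iota$ and each $x\in[-\Lambda,\Lambda]$, both $f_\iota(x)-x$ and $x-f_\iota^{-1}(x)$ lie in $[2/3,4/3]$.
\item[(c)] If $w$ is valid then $\|X(w)\|\le\frac1{10}z^{27}$. Otherwise $\|X(w)\|\ge\frac32z^{27}$.
\end{itemize}
\end{lemma}

\begin{proof}
All implied constants below are absolute. Fix $i$, and let $(c_1,c_2,c_3)$ be the counters after the first $i-1$ instructions, so that $|c_j|\le\Lambda^2$. Set $y=\sum_jc_jz^{p_j}$. For $|x|\le1/2$ we have $\log\frac{1+x}{1-x}=2x+O(|x|^3)$. Summing over the updates gives $\log M_i=2y+O(\Lambda^4z^{30})$. Since $|y|\le3\Lambda^2z^{10}$, we get
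\begin{equation}\label{eq:expand}
M_i=1+2y+2y^2+O(\Lambda^6z^{30}).
\end{equation}
This proves (a). Part (b) follows from $\mu_\iota=1+O(\Lambda z^{10})$ and $d_\iota=1+O(z)$.

For (c), view $1+2y+2y^2$ as a polynomial in $z$. Its coefficients are integers of absolute value $O(\Lambda^4)$. Its exponents are $0$, the three numbers $p_j$, and the six sums $p_j+p_{j'}$ with $j\le j'$, namely $20,21,22,23,24,26$. These ten numbers are distinct. Hence the coefficient of $z^{2p_j}$ is $2c_j^2$.

A monomial of degree at most $26$ with an integer coefficient is an integer multiple of $z^{26}$. By~\eqref{eq:expand}, $M_i$ is therefore such a multiple up to an error $O(\Lambda^6z^{30})$. If $\iota_i$ is an update, this accounts for the $i$th term of~\eqref{eq:value}. If $\iota_i=\zero(j)$, this term also contains $z^{27-2p_j}M_i$. There, the monomial of degree $27$ is $2c_j^2z^{27}$, the monomials of lower degree are multiples of $z^{26}$, and the rest is $O(\Lambda^6z^{28})$. Summing over $i$, we obtain
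\[
X(w)=A\,z^{26}+2\Sigma\, z^{27}+O(\Lambda^7z^{28}),
\]
where $A$ is an integer and $\Sigma$ is the sum, over all tests in $w$, of the square of the tested counter.

The error term is $O(z^{27}/\Lambda)$, which is at most $z^{27}/10$ for large $\Lambda$. The integer $\Sigma$ is zero exactly when $w$ is valid. It is at most $\Lambda^5$, so $2\Sigma z^{27}\le z^{26}/4$. Part (c) follows.
\end{proof}

We now turn a program $\prog$ into a set of links $G(\prog)$, for a deadline $D\le\Lambda$. The nodes are the states of $\prog$. For each arc from $q$ to $q'$ labelled $\iota$, there is a link in the \emph{opposite} direction, from $q'$ to $q$, with arrival function $f_\iota$. There is also a \emph{padding loop} at the initial state, with arrival function $\tau\mapsto\tau+z^{26}$. Travel times are positive by Lemma~\ref{lem:value}(b).

A walk in $G(\prog)$ from the final state to the initial state follows some run $w$ backwards, and then takes the padding loop some number $m\ge0$ of times. If it never waits, it arrives at time
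\begin{equation}\label{eq:arrival}
X(w)+mz^{26}.
\end{equation}
The padding loop can absorb the unknown integer $A$ in the proof above, but it cannot change $\|X(w)\|$. In particular, let $C=\Lambda/4$ be an integer, and let $w$ be a valid run of length at most $C/2$. Then $X(w)\le2C/3$ by Lemma~\ref{lem:value}(b), so some $m\ge0$ satisfies
\begin{equation}\label{eq:pad}
|X(w)+mz^{26}-C|\le \tfrac1{10}z^{27}.
\end{equation}

\section{Lower bound for forbidden waiting}\label{sec:nexp}

We can now state our main theorem.

\begin{theorem}\label{th:nexp}
The Deadline Walk Problem is NEXP-complete. Moreover, there is a constant $c>0$ such that no algorithm, deterministic or nondeterministic, solves it in time $2^{cS}$. Both lower bounds hold for continuous instances with forbidden waiting on one fixed graph, in which every link has at most five pieces and all links but two have an increasing affine arrival function.
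\end{theorem}

The counters of Section~\ref{sec:programs} hold only polynomially many bits, so we need a larger memory. We first choose a form of computation whose memory is accessed in an order known in advance.

\subsection{Queue automata}

A \emph{queue automaton} over $\{0,\dots,B-1\}$ is a finite automaton with one initial and one final state, whose transitions are labelled by pairs $(g,h)$ of symbols. Such a transition removes $g$ from the front of a queue and appends $h$ at the back. For $N\ge L$, an \emph{$(L,N)$-computation} is a path of $N$ transitions from the initial to the final state that starts and ends with a queue of $L$ zeros. Its labels $(g_0,h_0),\dots,(g_{N-1},h_{N-1})$ must therefore satisfy $g_r=0$ for $r<L$, $g_{r+L}=h_r$ for $r<N-L$, and $h_r=0$ for $r\ge N-L$. Equivalently, the polynomial
\begin{equation}\label{eq:poly}
H(Y)=\sum_{r=0}^{N-1}\bigl(h_rY^{r+L}-g_rY^r\bigr)
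\end{equation}
must be identically zero.

The next lemma uses the known device of encoding the input in the size of the workspace, as in~\cite{GottesmanI2013}.

\begin{lemma}\label{lem:queue}
For every language $\mathcal{L}\in\NTIME(2^{O(n)})$ of binary words there is a queue automaton $\mathcal{A}$ with the following property. From a word $\omega$ of length $n\ge1$, one can compute in polynomial time integers $N\ge L$ of $O(n)$ bits such that $\omega\in\mathcal{L}$ if and only if $\mathcal{A}$ has an $(L,N)$-computation.
\end{lemma}

\begin{proof}
Take a nondeterministic one-tape machine $\mathcal{M}_0$ for $\mathcal{L}$ that halts within $2^{\gamma n}$ steps on all branches, for some integer $\gamma$. Let $L$ be the number whose binary expansion is $1\omega1$ followed by $\gamma n+1$ zeros.

Consider the following machine $\mathcal{M}$, started on a blank circular tape of $L$ cells. It marks the cells one by one, and returns after each mark to increment a binary counter kept on a second track. It thus computes $L$ in $O(L^2)$ moves. It then extracts $\omega$, erases everything else, and runs $\mathcal{M}_0$. As $L>n+2^{\gamma n+1}$, this last part is not affected by the tape being circular. So $\mathcal{M}$ can accept if and only if $\omega\in\mathcal{L}$, and it makes $O(L^2)$ moves.

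The symbols of $\mathcal{A}$ are the tape symbols of $\mathcal{M}$, with the blank as $0$, and the pairs $[q,g]$ of a state and a tape symbol, which mark the head. The first transition reads $0$, writes $[q_0,0]$ for the start state $q_0$ of $\mathcal{M}$, and enters a \emph{main} state. From the main state, $\mathcal{A}$ can do the following, where $h$ ranges over the tape symbols.
\begin{itemize}
\item It can copy any symbol from the front of the queue to the back.
\item For each move of $\mathcal{M}$ from $(q,g)$ to $(q',g')$ going right, it can take two transitions $([q,g],g')$ and $(h,[q',h])$, and return to the main state.
\item For each such move going left, it can take two transitions $(h,[q',h])$ and $([q,g],g')$, and return to the main state.
\item If $q$ is accepting, it can take a transition $([q,g],0)$ to the final state.
\end{itemize}
In the final state, it can read any symbol and write $0$.

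Whenever $\mathcal{A}$ is in its main state, the queue lists in circular order a configuration that $\mathcal{M}$ can reach. Hence $\mathcal{A}$ reaches its final state only if $\omega\in\mathcal{L}$. Conversely, each move of $\mathcal{M}$ can be simulated by at most $L+1$ transitions. After an accepting computation, $2L$ more transitions suffice to enter the final state and fill the queue with zeros, and $\mathcal{A}$ can then stay there as long as needed. We may thus take $N=\kappa L^3$ for a suitable constant $\kappa$.
\end{proof}

\subsection{A program that addresses the queue}

Fix $\mathcal{A}$, $L$ and $N$ as in Lemma~\ref{lem:queue}. We only use two counters here, and we write $\add(n_1,n_2)$ for $\add(n_1,n_2,0)$. Consider the regular expressions
\begin{align*}
\mathsf{Check}&=\add(0,-L)\ \zero(2)\ \add(0,L),\\
\mathsf{Clear}&=\add(0,-1)^*\ \zero(2),\\
\mathsf{Round}&=\add(1,1)^*\ \mathsf{Check}\ \mathsf{Clear}\ \ \add(-1,1)^*\ \mathsf{Check}\ \mathsf{Clear}\ \ \add(1,0).
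\end{align*}
Let $\prog$ be a counter program whose runs are the words of
\[
\mathsf{Round}^*\ \add(-N,0)\ \zero(1).
\]
Its states and arcs do not depend on $L$ or $N$. We number the rounds from $0$. In each round, we call the test ending the first $\mathsf{Clear}$ the \emph{write test}, and the test ending the second $\mathsf{Clear}$ the \emph{read test}. Let
\[
a=\frac{1+z^{10}}{1-z^{10}}.
\]

\begin{lemma}\label{lem:unique}
The program $\prog$ has exactly one valid run $w^*$. It has $N$ rounds and length $N(4L+9)+2$. In round $r$ of $w^*$, the product $M_i$ of~\eqref{eq:value} equals $a^{r+L}$ at the write test and $a^r$ at the read test.
\end{lemma}

\begin{proof}
In a valid run, counter $2$ is zero at the start of each round. The four tests of a round then hold exactly when each of its four starred instructions is repeated $L$ times. Such a round increases counter $1$ by one, so the last test holds exactly when there are $N$ rounds.

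Let $b=(1+z^{11})/(1-z^{11})$. The slopes in $\mathsf{Check}$ multiply to exactly $1$. The slopes in a round therefore multiply to $(ab)^Lb^{-L}=a^L$ up to the write test, and to $a^L(b/a)^Lb^{-L}=1$ up to the read test. Over the whole round they multiply to $a$.
\end{proof}

We also use a \emph{decorated} version $\widehat\prog$ of this program. It keeps a state of $\mathcal{A}$ in its finite control. At the start of round $r$ it chooses a transition $(g_r,h_r)$ of $\mathcal{A}$ leaving that state, and it may stop making rounds only in the final state of $\mathcal{A}$. The write test of round $r$ is given the map $f_{\zero(2)}+h_rz^{28}$, and the read test is given the map $f_{\zero(2)}-g_rz^{28}$. All other maps are unchanged. The value $X(\widehat w)$ of a decorated run $\widehat w$ and the links $G(\widehat\prog)$ are defined as before, using these maps.

Let $C$ be the least integer with $C\ge2|w^*|$, $C\ge\Lambda_0$ and $C\ge10B$, and set $\Lambda=4C$. Let $\widehat w$ be a decorated run of length at most $\Lambda$, and let $w$ be the underlying run of $\prog$. By~\eqref{eq:value} and Lemma~\ref{lem:value}(a),
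\begin{equation}\label{eq:small}
|X(\widehat w)-X(w)|\le2B\Lambda z^{28}\le\tfrac1{20}z^{27}.
\end{equation}
If $w=w^*$, then Lemma~\ref{lem:unique} gives the exact identity
\begin{equation}\label{eq:exact}
X(\widehat w)-X(w^*)=z^{28}H(a),
\end{equation}
where $H$ is the polynomial~\eqref{eq:poly} of the transitions chosen in $\widehat w$.

\subsection{The temporal graph}

Waiting is forbidden and the deadline is $D=3C+1$. The graph has four parts, which a walk must visit in order.

\begin{enumerate}
\item The first part is $G(\widehat\prog)$. The source $s$ is the final state of $\widehat\prog$.
\item A \emph{mirror link} leads from the initial state of $\widehat\prog$ to the initial state of the next part. Its arrival function is
\[
\tau\mapsto
\begin{cases}
3C-\tau&\text{if }|\tau-C|\le\frac12z^{27},\\
D+1&\text{if }|\tau-C|\ge z^{27},
\end{cases}
\]
and it is linear on each of the two remaining intervals.
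\item The third part has the states of the undecorated program $\prog$ as nodes. For each arc from $q$ to $q'$ labelled $\iota$, it has a link in the \emph{same} direction, with arrival function $\tau\mapsto3C-f_\iota^{-1}(3C-\tau)$. It also has a padding loop with travel time $z^{26}$ at the initial state.
\item An \emph{exit link} leads from the final state of $\prog$ to the destination $t$. Its arrival function is $\tau\mapsto D+2|\tau-3C|$.
\end{enumerate}

By Lemma~\ref{lem:value}(b), the links that come from instructions have travel times in $[1/2,3/2]$ throughout $[0,D]$. The other links clearly have positive travel times. A walk meets the deadline exactly when it enters the exit link at time $3C$.

The third part is best understood in terms of the remaining time $x=3C-\tau$. The padding loop subtracts $z^{26}$ from $x$, and the link of an instruction $\iota$ applies $f_\iota^{-1}$ to $x$. Suppose that a walk enters this part at time $3C-x$, takes the padding loop $m'$ times, and then follows a run $w'$ of $\prog$. It reaches the final state at time $3C$ if and only if
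\begin{equation}\label{eq:back}
x=X(w')+m'z^{26}.
\end{equation}

\begin{proposition}\label{prop:reduction}
Some $st$-walk meets the deadline if and only if $\mathcal{A}$ has an $(L,N)$-computation.
\end{proposition}

\begin{proof}
Suppose first that an $(L,N)$-computation exists, and let $\widehat w$ be $w^*$ decorated with its transitions. Then $H=0$, so $X(\widehat w)=X(w^*)$ by~\eqref{eq:exact}. Choose $m$ as in~\eqref{eq:pad} for $w^*$. The walk that follows $\widehat w$ backwards and pads $m$ times reaches the mirror link at time $\tau=X(w^*)+mz^{26}$, which is within $z^{27}/10$ of $C$. It leaves this link at time $3C-\tau$. By~\eqref{eq:back}, padding $m$ times and following $w^*$ brings it to the exit link at time $3C$.

Conversely, consider a walk that meets the deadline, and let $\tau$ be the time at which it enters the mirror link. Then $|\tau-C|<z^{27}$, since the walk would otherwise arrive too late. By~\eqref{eq:arrival}, we have $\tau=X(\widehat w)+mz^{26}$ for a decorated run $\widehat w$ and an integer $m$. Each instruction takes time at least $1/2$, so $\widehat w$ has length at most $2(C+1)\le\Lambda$. By~\eqref{eq:small}, its underlying run $w$ satisfies
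\[
\|X(w)\|\le\|\tau\|+\tfrac1{20}z^{27}<\tfrac32z^{27}.
\]
Lemma~\ref{lem:value}(c) shows that $w$ is valid, so $w=w^*$ by Lemma~\ref{lem:unique}. Applying Lemma~\ref{lem:value}(c) and~\eqref{eq:small} in the other direction gives $\|\tau\|\le\frac3{20}z^{27}$. The multiple of $z^{26}$ nearest to $\tau$ is $C$. The walk therefore uses the central piece of the mirror link, and enters the third part at time $3C-\tau$.

It then pads some number $m'$ of times and follows a run $w'$ of $\prog$. This takes total time $\tau\le C+1$, so $w'$ also has length at most $\Lambda$. Equation~\eqref{eq:back} gives $\tau=X(w')+m'z^{26}$, and hence $\|X(w')\|=\|\tau\|\le\frac3{20}z^{27}$. So $w'$ is valid too, and $w'=w^*$.

Comparing the two expressions for $\tau$ yields
\[
X(\widehat w)-X(w^*)=(m'-m)z^{26}.
\]
By~\eqref{eq:small}, the left side is smaller than $z^{26}$ in absolute value. Both sides are thus zero, and $H(a)=0$ by~\eqref{eq:exact}.

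The coefficients of $H$ are integers of absolute value less than $B$. The fraction $a=(\Lambda^{80}+1)/(\Lambda^{80}-1)$ is in lowest terms because $\Lambda$ is even. If $H$ were not identically zero, the denominator $\Lambda^{80}-1>B$ would divide its leading coefficient, which is impossible. Hence $H=0$, and the transitions chosen in $\widehat w$ form an $(L,N)$-computation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nexp}]
Membership in NEXP is Proposition~\ref{prop:upper}. By padding, $\NTIME(2^{O(n)})$ contains an NEXP-complete language. By the nondeterministic time hierarchy theorem~\cite{SeiferasFM1978}, it contains a language outside $\NTIME(2^{2n})$. Let $\mathcal{L}$ be the disjoint union of these two languages. It is NEXP-hard and does not belong to $\NTIME(2^n)$.

Apply Lemma~\ref{lem:queue} and Proposition~\ref{prop:reduction} to $\mathcal{L}$. The nodes and links depend only on $\mathcal{A}$, and so the graph is fixed. The instance is described by a constant number of rationals, each having $O(\log\Lambda)=O(n)$ bits. They can be computed in polynomial time. We thus have a polynomial-time reduction from $\mathcal{L}$ with $S=O(n)$. This proves NEXP-hardness. For small enough $c$, an algorithm running in time $2^{cS}$ would put $\mathcal{L}$ in $\NTIME(2^n)$.
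\end{proof}

\section{Consequences for classical optimal walk problems}\label{sec:criteria}

In the point model, duration, number of edges, overall waiting time and their linear combinations can all be optimized in linear time~\cite{BrunelliV2022}. None of this extends to piecewise linear travel times.

\begin{corollary}\label{cor:criteria}
The following problems are NEXP-complete, already on a fixed graph.
\begin{itemize}
\item[(a)] Given a temporal graph with forbidden waiting, decide whether there is any $st$-walk.
\item[(b)] Given a temporal graph with unrestricted waiting and a bound $W\ge0$, decide whether some $st$-walk has overall waiting time at most $W$.
\end{itemize}
\end{corollary}

\begin{proof}
In the construction above, restrict the exit link to the single departure time $3C$. Every $st$-walk now meets the deadline, so (a) is NEXP-hard. Hardness of (b) follows by lifting the waiting-time constraints and taking $W=0$. For membership, note that all availability intervals are bounded, so every walk has $2^{O(S)}$ edges. The proof of Proposition~\ref{prop:upper} then applies, with one more linear inequality for (b).
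\end{proof}

An approximation algorithm must at least find out whether a walk exists. By (a), no criterion can be approximated within any factor in polynomial time under waiting-time constraints.

\section{Handling positive slack}\label{sec:slack}

The proof of Theorem~\ref{th:nexp} ends with an exact equality between numbers having exponentially many bits, and any slack would defeat this test. We now show that slack indeed lowers the complexity, but only to PSPACE. Let $\varepsilon$ be the minimum of $D$ and the slacks of all nodes.

\begin{theorem}\label{th:pspace}
Restricted to instances in which every node has positive slack, the Deadline Walk Problem is PSPACE-complete. For every fixed rational $\Delta>0$, hardness holds for continuous instances on one fixed graph with $\alpha_v=0$ and $\beta_v=\Delta$ for all $v$. Instances with positive slack can also be solved in deterministic time polynomial in $S$, $D/\lambda$ and $D/\varepsilon$.
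\end{theorem}

The theorem is the combination of the next two propositions.

\subsection{Lower bound}

\begin{proposition}\label{prop:hard}
For every fixed rational $\Delta>0$, the Deadline Walk Problem is PSPACE-hard for continuous instances on a fixed graph with $\alpha=0$ and $\beta=\Delta$.
\end{proposition}

\begin{proof}
Fix a deterministic one-tape machine that decides a PSPACE-complete language in polynomial space. We simulate it by a counter program, following Minsky~\cite{Minsky1967}. The tape symbols are the digits of some base $B$, with the blank as $0$. Counter $1$ holds the cells to the left of the head, and counter $2$ holds the others. In both, the cell nearest to the head is the least significant digit.

Let $\mathsf{Move}(j,x,j',x')$ consist of an update that subtracts $x$ from counter $j$ and adds $x'$ to counter $j'$, repeated any number of times and followed by $\zero(j)$. For $j\in\{1,2\}$ and a digit $g$, we use the following two operations.
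\begin{itemize}
\item To \emph{push} $g$, perform $\mathsf{Move}(j,1,3,B)$ and $\mathsf{Move}(3,1,j,1)$, and then add $g$ to counter $j$.
\item To \emph{pop} $g$, subtract $g$ from counter $j$, and then perform $\mathsf{Move}(j,B,3,1)$ and $\mathsf{Move}(3,1,j,1)$.
\end{itemize}
Suppose that counter $j$ holds $x\ge0$ and counter $3$ is zero. A push then has exactly one valid execution, which replaces $x$ by $Bx+g$. A pop has a valid execution only if $g$ is the last digit of $x$, and it then replaces $x$ by $(x-g)/B$. Both leave counter $3$ at zero.

Each move of the machine is a constant number of such operations, with the state kept in the finite control. The program $\prog$ starts with one update that loads the input $\omega$ into counter $2$, and it enters its final state when the machine accepts. Only the first update depends on $\omega$. The program has a valid run if and only if $\omega$ is accepted, and that run has length at most $2^{\mathrm{poly}(|\omega|)}$.

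Choose $C=2^{\mathrm{poly}(|\omega|)}$ larger than $\Lambda_0$, than all entries of the updates, and than twice this length bound. Let $\Lambda=4C$. Take the links $G(\prog)$, with the final state as source. Add a link from the initial state to a new node $t$, with arrival function $\tau\mapsto C+1+2|\tau-C|$. Let $D=C+1+2z^{27}$, so that a walk meets the deadline exactly when it enters this last link at a time $\tau$ with $|\tau-C|\le z^{27}$. Allow any waiting time in $[0,z^{55}]$ at every node.

If a valid run exists, then~\eqref{eq:pad} gives a walk that meets the deadline without waiting. Conversely, a walk that meets the deadline follows a run $w$ of length at most $3D/2\le\Lambda$, and then pads $m\le\Lambda z^{-26}$ times. By Lemma~\ref{lem:value}(a), each wait changes the time $\tau$ by at most twice its duration. Hence $\tau$ differs from $X(w)+mz^{26}$ by at most
\[
2(\Lambda+m+1)z^{55}\le z^{28}.
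\]
It follows that $\|X(w)\|\le z^{27}+z^{28}<\frac32z^{27}$, and $w$ is valid by Lemma~\ref{lem:value}(c). Finally, we multiply all times by $\Delta z^{-55}$.
\end{proof}

We may replace the last link by a temporal edge with travel time $1$ that is available on $[C-z^{27},C+z^{27}]$, and take $D=C+2$. All slopes are then positive, and the same proof applies, also when waiting is forbidden. PSPACE-hardness thus already arises in a FIFO network with a single time window.

\subsection{Upper bound}

\begin{proposition}\label{prop:easy}
If $\varepsilon>0$, the Deadline Walk Problem can be solved in space polynomial in $S$. It can also be solved in time polynomial in $S$, $D/\lambda$ and $D/\varepsilon$.
\end{proposition}

Say that $\tau$ is a \emph{possible departure time} at $v$ if $\tau-\theta\in[\alpha_v,\beta_v]$, where $\theta$ is the arrival time of some $sv$-walk, or $\theta=0$ and $v=s$. These times form a union of intervals of length at least $\varepsilon$. Inside a time interval of length $\varepsilon$, they are thus described by just two numbers, the lengths of a prefix and of a suffix. For both numbers, larger is better. This restores the monotonicity that waiting-time constraints had destroyed.

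Formally, a \emph{cell} is an interval $[i\varepsilon,(i+1)\varepsilon]$ with $i$ an integer and $0\le i\le D/\varepsilon$. A \emph{slot at $v$} consists of the node $v$, a cell, and one endpoint of this cell. The number of slots is $K=O(|V|D/\varepsilon)=2^{O(S)}$. For a slot $P$ and $y\in[0,\varepsilon]$, let $P[y]$ be the closed subinterval of its cell that has length $y$ and contains the chosen endpoint. We use an extra value $\bot$, smaller than all numbers, with $P[\bot]=\emptyset$. For a closed interval $J$, let $\val_P(J)$ be the largest $y$, possibly $\bot$, such that $P[y]\subseteq J$.

For a temporal edge $e=(u,v,I,F)$, a slot $P$ at $u$ and a slot $Q$ at $v$, we define the \emph{transfer}
\[
\varphi_{e,P,Q}(y)=\val_Q\bigl(F(P[y]\cap I)+[\alpha_v,\beta_v]\bigr).
\]
This function is non-decreasing whatever the sign of the slope of $F$, and it maps $\bot$ to $\bot$. It is piecewise affine with $O(1)$ breakpoints, where we allow jumps and pieces equal to $\bot$. It can be computed in polynomial time.

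Give each slot $P$ at $s$ the initial value $\val_P([\alpha_s,\beta_s])$, and give all other slots the initial value $\bot$. Fix an integer $k\ge D/\lambda-1$. Let $y_Q$ be the largest value obtained at $Q$ from an initial value by a chain of at most $k$ transfers.

\begin{lemma}\label{lem:slots}
Some $st$-walk meets the deadline if and only if there are a temporal edge $(u,t,I,F)$, a slot $Q$ at $u$, and a time $\tau\in Q[y_Q]\cap I$ with $F(\tau)\le D$.
\end{lemma}

\begin{proof}
If $P[y]$ consists of possible departure times at $u$, then $Q[\varphi_{e,P,Q}(y)]$ consists of possible departure times at $v$. By induction, all times in $Q[y_Q]$ are possible departure times. This proves that the condition is sufficient.

For the converse, let $J$ be a closed interval of length at least $\varepsilon$, and let $\tau\in J\cap[0,D]$. Take a cell containing $\tau$. As $J$ cannot lie in the interior of this cell, it contains one of its endpoints, and hence the whole segment from this endpoint to $\tau$. So at each node there is a slot $Q$ with $\tau\in Q[\val_Q(J)]$.

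Now take a walk that meets the deadline, with departure times $\tau_1,\tau_2,\dots$. Applying this remark to $J=[\alpha_s,\beta_s]$ gives a slot $P$ at $s$ whose initial value $y$ satisfies $\tau_1\in P[y]$. Suppose that $\tau_i\in P[y]$ for a slot $P$ at $u_i$, and that the walk goes on after its $i$th edge $e=(u_i,v,I,F)$. The interval $J=F(P[y]\cap I)+[\alpha_v,\beta_v]$ has length at least $\varepsilon$ and contains $\tau_{i+1}$. Hence $\tau_{i+1}\in Q[\varphi_{e,P,Q}(y)]$ for some slot $Q$ at $v$. We reach the last departure time after at most $D/\lambda-1$ transfers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
\lightparagraph{Time bound.}
Since transfers are non-decreasing, the values $y_Q$ can be computed by $k=\lceil D/\lambda\rceil$ rounds of the Bellman--Ford algorithm on the $K$ slots. Each value results from at most $k$ affine maps with coefficients of polynomial length, so it has $k\cdot\mathrm{poly}(S)$ bits. We conclude by Lemma~\ref{lem:slots}.

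\lightparagraph{Space bound.}
We use repeated squaring on whole functions. The bound on their size follows the halving argument known from parametric shortest paths~\cite{Gusfield1980} and FIFO networks~\cite{FoschiniHS2014}. Let $\Phi^0_{P,Q}$ be the pointwise maximum of all transfers from $P$ to $Q$, together with the identity if $P=Q$. Define
\[
\Phi^{j+1}_{P,R}=\max_Q\ \Phi^j_{Q,R}\circ\Phi^j_{P,Q}.
\]
All these functions are non-decreasing. So $\Phi^j_{P,Q}$ is the maximum over all chains of at most $2^j$ transfers from $P$ to $Q$. It suffices to compute level $\ell$, where $\ell=O(S)$ is such that $2^\ell\ge D/\lambda$.

We represent a function by its sorted list of breakpoints, including $0$ and $\varepsilon$. For each breakpoint and each open interval between consecutive breakpoints, we store an affine formula or $\bot$. Suppose that all functions of level $j$ have at most $p$ breakpoints, and consider a composition $\Psi\circ\Phi$ of two of them. We keep the breakpoints of $\Phi$, and we add the points of its strictly increasing open pieces that are mapped to a breakpoint of $\Psi$. These pieces have disjoint images because $\Phi$ is non-decreasing. The composition therefore has at most $2p$ breakpoints.

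To take the maximum of $K$ compositions, we merge their breakpoints. In each resulting open interval, we add the at most $K^2$ points where two of the $K$ formulas cross. Between two consecutive points, a single formula is maximal, and we find it by evaluating at the midpoint. Functions of level $j+1$ thus have $O(K^3p)$ breakpoints. Level $0$ has polynomially many, so every level up to $\ell$ has $2^{O(S^2)}$ breakpoints per function.

We do not reduce fractions. Each number of level $j+1$ is obtained from numbers of level $j$ by a constant number of arithmetic operations. Bit lengths are thus multiplied by at most a constant at each level, and they remain $2^{O(S)}$. The table of all functions of one level has size $2^{O(S^2)}$.

The computation of one table from the previous one involves a constant number of nested loops over table entries, arithmetic expressions of constant size, comparisons and sorting. It can therefore be done by a transducer whose workspace is logarithmic in the table size, that is $O(S^2)$. The same is true of the final test of Lemma~\ref{lem:slots}, and level $0$ can be produced in polynomial space. We compose these $O(S)$ transducers in the standard way, recomputing a bit of a table whenever it is needed instead of storing the table. Each level keeps only its workspace and its head positions, so the total space is polynomial in $S$.
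\end{proof}

The time bound also applies to instances without slack, if a small violation of the constraints is acceptable. Given a tolerance $\eta>0$ as part of the input, increase every $\beta_v$ by $\eta$ and run the algorithm. In time polynomial in $S$, $D/\lambda$ and $D/\eta$, it establishes either that no walk meets the deadline, or that some walk meets it while exceeding each maximum waiting time by at most $\eta$.

\begin{thebibliography}{99}

\bibitem{BentertHNN2020}
M.~Bentert, A.-S. Himmel, A.~Nichterlein, and R.~Niedermeier.
\newblock Efficient computation of optimal temporal walks under waiting-time constraints.
\newblock {\em Applied Network Science}, 5(1):73, 2020.

\bibitem{BrihayeDGORW2013}
T.~Brihaye, L.~Doyen, G.~Geeraerts, J.~Ouaknine, J.-F. Raskin, and J.~Worrell.
\newblock Time-bounded reachability for monotonic hybrid automata: complexity and fixed points.
\newblock In {\em ATVA}, 2013.

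\bibitem{BrunelliV2022}
F.~Brunelli and L.~Viennot.
\newblock Minimum-cost temporal walks under waiting-time constraints in linear time.
\newblock arXiv:2211.12136, 2022.

\bibitem{BuiXuanFJ2003}
B.-M. Bui-Xuan, A.~Ferreira, and A.~Jarry.
\newblock Computing shortest, fastest, and foremost journeys in dynamic networks.
\newblock {\em International Journal of Foundations of Computer Science}, 14(2):267--285, 2003.

\bibitem{CadilhacCZ2020}
M.~Cadilhac, D.~Chistikov, and G.~Zetzsche.
\newblock Rational subsets of Baumslag--Solitar groups.
\newblock In {\em ICALP}, 2020. arXiv:2006.11898.

\bibitem{CasteigtsHMZ2021}
A.~Casteigts, A.-S. Himmel, H.~Molter, and P.~Zschoche.
\newblock Finding temporal paths under waiting time constraints.
\newblock {\em Algorithmica}, 83(9):2754--2802, 2021.

\bibitem{CookeH1966}
K.~L. Cooke and E.~Halsey.
\newblock The shortest route through a network with time-dependent internodal transit times.
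\newblock {\em Journal of Mathematical Analysis and Applications}, 14(3):493--498, 1966.

\bibitem{Dean2004}
B.~C. Dean.
\newblock Shortest paths in FIFO time-dependent networks: theory and algorithms.
\newblock Technical report, MIT, 2004.

\bibitem{FoschiniHS2014}
L.~Foschini, J.~Hershberger, and S.~Suri.
\newblock On the complexity of time-dependent shortest paths.
\newblock {\em Algorithmica}, 68(4):1075--1097, 2014.

\bibitem{GottesmanI2013}
D.~Gottesman and S.~Irani.
\newblock The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems.
\newblock {\em Theory of Computing}, 9:31--116, 2013.

\bibitem{Gusfield1980}
D.~Gusfield.
\newblock {\em Sensitivity Analysis for Combinatorial Optimization}.
\newblock PhD thesis, University of California, Berkeley, 1980.

\bibitem{HeBNS2021}
E.~He, N.~Boland, G.~Nemhauser, and M.~Savelsbergh.
\newblock Time-dependent shortest path problems with penalties and limits on waiting.
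\newblock {\em INFORMS Journal on Computing}, 33(3), 2021.

\bibitem{JaaxK2020}
S.~Jaax and S.~Kiefer.
\newblock On affine reachability problems.
\newblock In {\em MFCS}, 2020. arXiv:1905.05114.

\bibitem{Minsky1967}
M.~L. Minsky.
\newblock {\em Computation: Finite and Infinite Machines}.
\newblock Prentice-Hall, 1967.

\bibitem{OrdaR1990}
A.~Orda and R.~Rom.
\newblock Shortest-path and minimum-delay algorithms in networks with time-dependent edge-length.
\newblock {\em Journal of the ACM}, 37(3):607--625, 1990.

\bibitem{QuartzSDL2026}
T.~Quartz, I.~O. Shevchenko, H.~De~Sterck, and J.~Liu.
\newblock Mortality is undecidable for $2\times2$ integer matrices.
\newblock arXiv:2611.06562, 2026.

\bibitem{SeiferasFM1978}
J.~I. Seiferas, M.~J. Fischer, and A.~R. Meyer.
\newblock Separating nondeterministic time complexity classes.
\newblock {\em Journal of the ACM}, 25(1):146--167, 1978.

\bibitem{Zeitz2023}
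T.~Zeitz.
\newblock NP-hardness of shortest path problems in networks with non-FIFO time-dependent travel times.
\newblock {\em Information Processing Letters}, 179:106287, 2023.

\end{thebibliography}

\end{document}
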